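# Estimating delays without knowing the drift: sharp minimax theory for nonlinear stochastic delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe one trajectory of a nonlinear stochastic delay equation in $\mathbb R^d$ at $n=T/\Delta$ equally spaced times in $[0,T]$. The drift, the delays and their number are all unknown. When $T\Delta\to0$, a multi-step estimator is asymptotically equivalent to the Bayes estimator that knows the drift and sees the continuous path. It converges at rate $1/T$ to a universal law and attains the exact minimax constant $16\zeta(3)$. When only $T\Delta^2=O(1)$, the minimax rate is $T^{-1}+n^{-1/2}$, and it is again attained without knowing the drift.

## 1. Introduction

Consider
$$
dX_t=b(X_t,X_{t-\theta_1},\dots,X_{t-\theta_k})\,dt+dW_t,\qquad X_t\in\mathbb R^d. \tag{1}
$$
We want to estimate the delays $\theta_j$. The likelihood is not differentiable in them, because $X$ is as rough as Brownian motion.

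**Previous results.**

* *Small noise, parametric drift.* On a fixed time interval with vanishing noise, the maximum likelihood estimator (MLE) is asymptotically normal and efficient. This is due to Kutoyants and Apoyan; see [9], and [12] for several delays. Kutoyants [11] constructed multi-step estimators equivalent to the MLE for a known drift. That paper is our starting point.
* *Long time, linear drift.* For $dX_t=-\gamma X_{t-\theta}dt+dW_t$, Küchler and Kutoyants [7] found the rate $1/T$ and a limit of change-point type; see also [10]. Gushchin and Küchler [5] treated shifts of a known linear delay measure. Reiß [14] estimated the memory length of an unknown linear kernel. Küchler and Sørensen [8] proved $\sqrt n$-normality for parametric linear equations sampled at a fixed step. All these models are Gaussian.
* *Unknown nonlinear drift.* Nonparametric regression has long been used to locate delays in physics [17]. Boussard, Debouchage and Saulus [3] recently proved identifiability and recovery guarantees for the drift of (1), with the candidate lags known.

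To our knowledge, the long-time rate and limit law for nonlinear equations were unknown even for a known drift and a single delay.

**What is new.** We find the rate, the limit law and the exact minimax constant for (1), and we attain them without knowing $b$ or $k$. We also determine the cost of discrete sampling. The smoothness required of $b$ does not depend on the dimension, and no mixing rate is assumed.

No such result can hold in the small-noise setting. Take $dX_t=-e^{-\theta}X_{t-\theta}dt+\varepsilon dW_t$ with $X_s=e^{-s}$ for $s\le0$. The law of $(X_t-e^{-t})/\varepsilon$ on $[0,T]$ does not depend on $\varepsilon$, and these laws are equivalent for different $\theta$. So one unknown drift coefficient can already rule out consistency as $\varepsilon\to0$.

The mechanism in long time is as follows. Moving a delay by $h$ changes the drift by an almost Brownian increment. The increment has variance of order $|h|$, which creates a kink in the mean log-likelihood. Its covariance with a smooth function of the state is also only $O(|h|)$. Hence a small smooth error in $b$ changes the slopes of the kink slightly but does not move it. We prove this by resampling short pieces of the path.

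## 2. Results

### 2.1 Assumptions

Time is scaled so that $\theta\in\Theta_k=\{0<\theta_1<\dots<\theta_k<1\}$. Noise $\sigma\,dW$ with a known invertible matrix $\sigma$ reduces to (1) by passing to $\sigma^{-1}X$. The initial path on $[-1,0]$ is continuous, independent of $W$, and has a fixed unknown law.

Put $\theta_0=r_0=0$ and $Y_t^r=(X_{t-r_0},\dots,X_{t-r_k})$. Let $\mathbf X_t=(X_{t+s})_{-1\le s\le0}$, an element of $\mathcal C=C([-1,0];\mathbb R^d)$. Write $\langle y\rangle=1+|y|$. The $d\times d$ derivative of $g(y_0,\dots,y_k)$ in $y_j$ is $\partial_jg$. Matrix norms are Hilbert–Schmidt, and $e_j$ is the $j$th unit vector.

For an integer $m\ge1$, let $\mathcal G(k,m)$ consist of the $C^1$ maps $g:\mathbb R^{d(k+1)}\to\mathbb R^d$ with
$$
|g(y)|+|\nabla g(y)|\le m\langle y\rangle^m,\qquad |\nabla g(y)-\nabla g(y')|\le m(\langle y\rangle+\langle y'\rangle)^m|y-y'|.
$$
By Arzelà–Ascoli, this set is compact for the norm $\|g\|=\sup_y(|g|+|\nabla g|)(y)/\langle y\rangle^{m+1}$.

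A family $\mathcal K$ of models $(b,\theta)$ is **admissible** if the following hold.

* **(A1)** $\mathcal K$ is a compact subset of $\mathcal G(k,m)\times\Theta_k$ for some $k,m$, and $\partial_jb\not\equiv0$ for $1\le j\le k$.
* **(A2)** $y_0\cdot b(y)\le C\langle y_0\rangle^2\langle(y_1,\dots,y_k)\rangle^C$ for some $C$.
* **(A3)** $\sup_{\mathcal K}\sup_{t\ge0}E\max_{t-1\le s\le t}|X_s|^p<\infty$ for every $p$.

The family may be a single model. The last part of (A1) says that each delay actually occurs. By the method of steps, (A2) gives a unique global solution from every initial path.

Suppose the initial path has all moments and, with fixed constants,
$$
y_0\cdot b(y)\le C-a_0|y_0|^2+\sum_{j\ge1}a_j|y_j|^2,\qquad a_j\ge0,\quad a_0>\sum_{j\ge1}a_j .
$$
Then (A2) holds, and (A3) follows from Itô's formula for $|X|^{2p}$ and the inequalities of Young and Halanay. This gives infinite-dimensional admissible families. They include the Mackey–Glass drift $-\gamma y_0+\lambda y_1/(1+y_1^{10})$, the Ikeda drift $-y_0+\lambda\sin y_1$, and the delayed double well $y_0-y_0^3+\lambda y_1$. The stable linear model of [7] is also admissible.

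Each admissible model has a unique invariant law $\mu$ on $\mathcal C$, and it has full support (Lemma 2). Define
$$
J_j=E_\mu|\partial_jb(Y_0^\theta)|^2\in(0,\infty),\qquad 1\le j\le k.
$$

### 2.2 The estimators

We observe $X_0,X_\Delta,\dots,X_T$, where $T\to\infty$ and $\Delta=\Delta_T\to0$. Choose any learning time $\tau\to\infty$ with $\tau=o(T)$. For convenience, $T$, $\tau$ and $1/\Delta$ are integers. Let $\underline t=\Delta\lfloor t/\Delta\rfloor$, applied coordinatewise to vectors. The Euler log-likelihood on an interval $I$ is
$$
L_I(g,r)=\sum_{v\in I\cap\Delta\mathbb Z}\Big[g(Y_v^r)\cdot(X_{v+\Delta}-X_v)-\tfrac\Delta2|g(Y_v^r)|^2\Big].
$$

**Step 1: a rough drift estimate.** Let $\mathcal N_\tau(l,s)\subset\mathcal G(l,s)$ have the smallest covering radius among subsets with at most $e^{\sqrt\tau}$ elements. A *candidate* $(l,s,g,r)$ consists of integers $0\le l\le\log\tau$ and $1\le s\le\log\tau$, a map $g\in\mathcal N_\tau(l,s)$, and lags $r_1\le\dots\le r_l$ from $\{\underline{i/\tau}:0\le i\le\tau\}$. Let $(\hat k,\hat s,\hat b,\hat r)$ maximize
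$$
L_{[3,\tau)}(g,r)-\frac{l\tau}{\sqrt{\log\tau}}-\frac{s\tau}{\log\tau}.
$$

**Step 2: plug in.** Put $I=[\tau+1,T)$ and $\mathcal R=\overline{\Theta}_{\hat k}\cap(\Delta\mathbb Z)^{\hat k}$. Define
$$
\hat\theta\in\arg\max_{r\in\mathcal R}L_I(\hat b,r),\qquad
\tilde\theta=\frac{\sum_{r\in\mathcal R}r\,e^{L_I(\hat b,r)}}{\sum_{r\in\mathcal R}e^{L_I(\hat b,r)}}.
$$
Let $\hat J_j$ be the average of $|\partial_j\hat b(Y_v^{\hat\theta})|^2$ over $v\in I\cap\Delta\mathbb Z$.

**Step 3: resolve below the sampling step.** This step is used only in Theorem 3. Fix $j$. For a grid time $v$, split the window $[v-\hat\theta_j-4\Delta,\ v-\hat\theta_j+5\Delta]$ into nine cells of length $\Delta$. Let $\xi_{v,1},\dots,\xi_{v,9}$ be the increments of $X$ over these cells, in time order. Put
$$
A_v=\partial_j\hat b\big(Y_v^{\hat\theta+4\Delta e_j}\big),\qquad
S_q=\sum_{v\in I\cap\Delta\mathbb Z}(X_{v+\Delta}-X_v)\cdot A_v(\xi_{v,q}-\xi_{v,9}),
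$$
$$
\theta_j^\star=\hat\theta_j+\Delta\Big(\frac92-\Pi\Big(\frac{S_1+\dots+S_8}{S_1}\Big)\Big),
$$
where $\Pi$ is the projection onto $[0,9]$. If this expression is undefined, put $\theta^\star_j=\hat\theta_j$.

Coordinates with $j>\hat k$ are set to zero. None of these estimators depends on $\mathcal K$, $k$ or $m$.

### 2.3 Main theorems

Let $B$ be a two-sided standard Brownian motion, and put
$$
Z(u)=e^{B(u)-|u|/2},\qquad \hat u=\arg\max Z,\qquad \tilde u=\frac{\int uZ(u)\,du}{\int Z(u)\,du}.
$$
The maximizer is almost surely unique. It is known that $E\hat u^2=26$ (Terent'ev; see [6, Ch. VII]) and $E\tilde u^2=16\zeta(3)\approx19.23$ (Rubin and Song [15]).

**Theorem 1 (adaptation).** *Let $\mathcal K$ be admissible and $T\Delta\to0$. Then, uniformly over $\mathcal K$, we have $P(\hat k=k)\to1$, $\hat J_j/J_j\to1$ in probability, and*
$$
\big(TJ_j(\tilde\theta_j-\theta_j)\big)_{j\le k}\Rightarrow(\tilde u_j)_{j\le k},\qquad
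\big(TJ_j(\hat\theta_j-\theta_j)\big)_{j\le k}\Rightarrow(\hat u_j)_{j\le k}.
$$
*The limits consist of independent copies of $\tilde u$ and of $\hat u$, respectively.*

*Moreover, consider the continuous-time likelihood on $[3,T]$ with $b$ and $k$ known. Then $\tilde\theta$ differs by $o_P(1/T)$ from its posterior mean under the uniform prior, and $\hat\theta$ differs by $o_P(1/T)$ from its MLE.*

In particular, $T\hat J_j(\tilde\theta_j-\theta_j)$ is asymptotically pivotal. For the model of [7], $J_1=\gamma^2$, and we recover their limit law.

Call an admissible family **rich** if it contains $\{b\}\times O$ for some $b$ and some nonempty open $O\subset\Theta_k$. A rich family may contain only one drift, so the lower bounds below also apply when the drift is known.

**Theorem 2 (exact minimax constant).** *Let $\mathcal K$ be rich. Every sequence of estimators $\vartheta_T$ of $\theta_j$, even one based on the whole continuous path, satisfies*
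$$
\lim_{c\to\infty}\liminf_{T\to\infty}\ \sup_{\mathcal K}E\big[c\wedge\big(TJ_j(\vartheta_T-\theta_j)\big)^2\big]\ \ge\ 16\zeta(3).
$$
*If $T\Delta\to0$, then $\tilde\theta_j$ attains equality, and for it the inner $\liminf$ is a limit.*

**Theorem 3 (the cost of sampling).** *Let $T\Delta^2=O(1)$, $n=T/\Delta$ and $\rho=T^{-1}+n^{-1/2}$.*

*(a) Uniformly over every admissible family, $P(\hat k=k)\to1$ and $\theta^\star-\theta=O_P(\rho)$.*

*(b) If $\mathcal K$ is rich, there is $c>0$ such that every sequence of estimators based on the discrete sample satisfies*
$$
\liminf_{T\to\infty}\sup_{\mathcal K}P(|\vartheta_T-\theta_j|\ge c\rho)\ge\tfrac14 .
$$

Thus the rate changes at $\Delta\asymp1/T$. When $T\Delta\to\infty$, the rate $1/T$ is impossible, but the delays can still be located to within $n^{-1/2}=o(\Delta)$.

We use the likelihood-ratio method of Ibragimov and Has'minskii [6], sample splitting as in Bickel [2] and Kutoyants [11], and penalized finite sieves in the spirit of Barron and Cover [1].

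## 3. Tools

By compactness, it suffices to prove uniform statements along an arbitrary sequence of models $(b_T,\theta_T)\to(b^\infty,\theta^\infty)$ in $\mathcal K$. We drop the index $T$ and write $Y_t=Y_t^\theta$ and $\beta_t=b(Y_t)$. The symbols $\mu$ and $J_j$ refer to the limit model. This is harmless because $J_j$ is continuous on $\mathcal K$ by Lemma 2. Throughout, $T\Delta^2=O(1)$, and constants do not depend on $T$ or $t$.

By (1) and (A3),
$$
\|X_t-X_s\|_p\le C_p|t-s|^{1/2}\qquad(s,t\ge0,\ |t-s|\le2). \tag{2}
$$
Write $E_s=E[\,\cdot\,|\mathcal F_s]$, computed from the Markov kernel of $\mathbf X$. Put $X_t^*=1+\max_{[t-2,t]}|X|$. The symbol $K_t$ denotes a variable of the form $C\,E_{t-1}(X_t^*)^{C}$, where $C$ may increase from line to line. Its moments are bounded uniformly in $t\ge3$. By Jensen's inequality, products of such variables are bounded by another one.

**Lemma 1.** *Let $p\ge2$. Let $U$ be progressively measurable with $\|U_t\|_p\le c$ on an interval $I$ with integer endpoints. Then*
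$$
\Big\|\int_I(U_t-E_{t-1}U_t)\,dt\Big\|_p+\Big\|\int_IU_t\,dW_t\Big\|_p\le C_p\,c\,|I|^{1/2}.
$$

*Proof.* The first integral equals
$$
\int_0^1\sum_i\big(U_{i+s}-E_{i+s-1}U_{i+s}\big)\,ds. \tag{3}
$$
For each $s$, the summands are martingale differences. Both bounds follow from the inequalities of Burkholder and Minkowski. ∎

The next lemma follows the classical argument of Scheutzow [16]. We need it along sequences of models.

**Lemma 2.**

*(a) From any initial path $x$, the law of $(X_s-X_0)_{0\le s\le2}$ is equivalent to Wiener measure. It is continuous in total variation in $(x,b,\theta)\in\mathcal C\times\mathcal K$.*

*(b) Each model has a unique invariant law $\mu_{b,\theta}$. This law has full support and all moments.*

*(c) Let $f$ be continuous on $\mathcal C$ with polynomial growth. If $I_T\subset[2,\infty)$ are intervals with $|I_T|\to\infty$, then*
$$
|I_T|^{-1}\int_{I_T}f(\mathbf X_t)\,dt\to\mu(f)\quad\text{in }L^1 .
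$$
*The convergence is uniform over a parameter in a compact metric space, if $f$ is jointly continuous with a common polynomial bound. Also, $\mu_{b,\theta}(f)$ is jointly continuous in the model and the parameter.*

*Proof.* There is no explosion, and the drift is bounded along every continuous path on $[0,2]$. So Girsanov's theorem gives the positive density $\exp(\int b\cdot dw-\frac12\int|b|^2ds)$. It is continuous in $(x,b,\theta)$ in Wiener probability. Scheffé's lemma gives (a).

Let $P_{b,\theta}$ be the time-2 kernel of $\mathbf X$. By (a), $P_{b,\theta}f(x)$ is jointly continuous for bounded continuous $f$. Moreover, all the measures $P_{b,\theta}(x,\cdot)$ are equivalent to the law of a Brownian path restricted to $[1,2]$, which has full support. Every invariant law is therefore equivalent to this law. Two distinct invariant laws would yield two mutually singular ones, so there is at most one.

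Let $\nu_T$ be the occupation measure of $\mathbf X$ on $I_T$. By (A3), (2) and Kolmogorov's criterion, the measures $E\nu_T$ are tight. Hence the random measures $\nu_T$ are tight. For bounded continuous $f$, two applications of Lemma 1 give $\nu_T(f-P_{b,\theta}f)\to0$. Also $P_{b,\theta}f\to P_{b^\infty,\theta^\infty}f$ boundedly and uniformly on compact sets. So every limit in law of $\nu_T$ is almost surely invariant for the limit model. This proves existence, and (c) for bounded $f$. Assumption (A3) gives the moments and extends (c) to polynomial growth.

For uniformity, cover the parameter space by finitely many small closed balls and apply the result to the supremum and infimum of $f$ over each ball. For continuity, take $I_T$ so long that the time averages are within $1/T$ of $\mu_{b_T,\theta_T}(f)$ in $L^1$. ∎

By (2) and Kolmogorov's criterion, the modulus of continuity of $X$ on $[t-2,t]$ at scale $\Delta$ tends to zero in every $L^p$, uniformly in $t\ge3$. So in our applications of (c), replacing $Y_t^r$ by $Y^r_{\underline t}$ changes the averages by $o_P(1)$, uniformly in $r$ and in $g\in\mathcal G(k,m)$.

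**Lemma 3.** *Suppose $X'$ has the same initial path as $X$ and satisfies, on a bounded interval,*
$$
dX'_s=\big(b(Y'_s)+u_s\big)ds+dW'_s .
$$
*Here $Y'$ is formed from $X'$ as $Y$ is from $X$, the process $W'$ is a Brownian motion in some filtration, and $u$ is progressively measurable in that filtration. Then*
$$
\mathrm{KL}(\mathrm{Law}\,X'\,|\,\mathrm{Law}\,X)\le\tfrac12E\!\int|u_s|^2ds,
$$
*and for every path functional $U$,*
$$
|EU(X)-EU(X')|\le\Big(E\!\int|u_s|^2ds\Big)^{1/2}\big(\|U(X)\|_2+\|U(X')\|_2\big).
$$

*Proof.* By Föllmer's bound [13, Prop. 1], the law of $W'+\int u$ has relative entropy at most $\frac12E\int|u|^2$ with respect to Wiener measure. The same solution map sends $W$ to $X$ and $W'+\int u$ to $X'$. This gives the first claim. For the second, apply Cauchy–Schwarz to $\int U(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$ and use $\int(\sqrt p-\sqrt{p'})^2\le\mathrm{KL}$. ∎

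The next lemma replaces the Gaussian calculations of the linear theory. It says that short increments are nearly independent of the state, including the state at later times.

**Lemma 4 (resampling).** *Let $t\ge3$. Let $\xi(X)$ be the vector of increments of $X$ over a bounded number of deterministic subintervals of $[t-1,t]$, whose union $A$ has length at most $\eta\le1$. Let $\pi$ be a monomial of degree $q\in\{1,2\}$. Let $G$ be an $\mathcal F_{t-1}$-measurable function such that, for constants $N$ and $C$,*
$$
|G(y)|\le N\langle y\rangle^C,\qquad |G(y)-G(y')|\le N(\langle y\rangle+\langle y'\rangle)^C|y-y'|.
$$
*Then, with $B$ a $d$-dimensional Brownian motion,*
$$
\big|E_{t-1}[G(Y_t)\pi(\xi(X))]-E_{t-1}[G(Y_t)]\,E\pi(\xi(B))\big|\le N\eta^{(q+1)/2}K_t .
$$
*The variable $K_t$ does not depend on the positions of the intervals.*

*Proof.* Work conditionally on $\mathcal F_{t-1}$, and take $B$ independent of $X$. Define
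$$
X'_s=X_s+\int_{t-1}^s1_A\,(dB-dW),\qquad \omega=\max_{[t-1,t]}|X'-X|.
$$
Then $E_{t-1}\omega^p\le C_p\eta^{p/2}$, and $W'=W+X'-X$ is a Brownian motion.

The process $X'$ has the form in Lemma 3 with $u_s=b(Y_s)-b(Y'_s)$. Since $|u_s|\le C(X_t^*+\omega)^m\omega$, we have $E_{t-1}\int_{t-1}^t|u|^2\le\eta K_t$. Both $\xi(X)$ and $\xi(X')$ have conditional $p$th moments at most $\eta^{p/2}K_t$. So, for $U(X)=G(Y_t)\pi(\xi(X))$, Lemma 3 gives
$$
|E_{t-1}U(X)-E_{t-1}U(X')|\le N\eta^{(q+1)/2}K_t .
$$

Next, $|Y'_t-Y_t|\le C\omega$ and $|\xi(X')-\xi(B)|\le C\eta(X_t^*)^m$. By Hölder's inequality, replacing $U(X')$ by $G(Y_t)\pi(\xi(B))$ costs at most $N\eta^{(q+1)/2}K_t$. The two factors of this product are conditionally independent. ∎

## 4. The preliminary estimator

For $g\in\mathcal G(k,m)$ and $r\in\overline\Theta_k$, put
$$
F(g,r)=E_\mu\big|g(Y_0^r)-b^\infty(Y_0^{\theta^\infty})\big|^2 .
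$$
This function is continuous, and it vanishes only at $(b^\infty,\theta^\infty)$. Indeed, if $F(g,r)=0$, full support shows that the two functionals agree on every continuous path. By (A1), each $\theta_j^\infty$ must then occur among $r_1,\dots,r_k$. Hence $r=\theta^\infty$, and then $g=b^\infty$.

**Proposition 5.** *We have $P(\hat k=k,\ \hat b\in\mathcal G(k,m))\to1$, and $\|\hat b-b\|\to0$ in probability.*

*Proof.* For any $g$ and $r$, write $\gamma_t=g(Y^r_{\underline t})$. On an interval $I$ with integer endpoints,
$$
L_I(g,r)=L_I^*+\int_I(\gamma_t-\beta_t)\cdot dW_t-\frac12\int_I|\gamma_t-\beta_t|^2dt, \tag{4}
$$
where $L_I^*$ does not depend on $(g,r)$. On $[3,\tau)$, abbreviate this to $L=L^*+M-Q/2$.

*A basic inequality.* For large $\tau$ there are at most $e^{2\sqrt\tau}$ candidates. Each satisfies $Ee^{M/2-Q/8}\le1$. By a union bound, with probability at least $1-e^{-\sqrt\tau}$ all candidates satisfy
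$$
L-L^*\le6\sqrt\tau-Q/4 .
$$

The $\varepsilon$-entropy of $\mathcal G(k,m)$ is at most $C\varepsilon^{-C}$. To see this, discretize $g$ and $\nabla g$ on the ball of radius $2m/\varepsilon$, where their sizes and Lipschitz constants are polynomial in $1/\varepsilon$. So $\mathcal N_\tau(k,m)$ has covering radius $O(\tau^{-c})$ for some $c>0$.

By (2), some candidate with $(l,s)=(k,m)$ therefore has $EQ\le C\tau(\tau^{-2c}+\tau^{-1}+\Delta)$. For this candidate, $L-L^*=o_P(\tau/\log\tau)$. Compare it with the selected candidate, whose value of $Q$ we call $\hat Q$. We obtain
$$
\frac{\hat Q}4+\frac{(\hat k-k)\tau}{\sqrt{\log\tau}}+\frac{(\hat s-m)\tau}{\log\tau}\le o_P\Big(\frac\tau{\log\tau}\Big).
$$
Consequently $\hat Q=o_P(\tau)$. Also, with probability tending to one, $\hat k\le k$, and $\hat k=k$ implies $\hat s\le m$.

*Too few delays cannot fit.* Choose $\alpha>0$ so that $0,\theta_1^\infty,\dots,\theta_k^\infty,1$ are at least $5\alpha$ apart. For the process started from $x$, define
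$$
\kappa_j(x,b,\theta)=\inf_\Gamma E_x\big[1\wedge|\Gamma-b(Y_1^\theta)|^2\big].
$$
The infimum is over measurable functions $\Gamma$ of $(X_s-X_0:\ 0\le s\le1,\ |s-(1-\theta_j^\infty)|\ge\alpha)$.

By Lemma 2(a) and bounded convergence, the expectations are equicontinuous in $(x,b,\theta)$ as $\Gamma$ varies. So $\kappa_j$ is continuous.

It is also positive at $(x,b^\infty,\theta^\infty)$ for every $x$. Otherwise $b^\infty(Y_1^{\theta^\infty})$ would be a limit in probability of such functions $\Gamma$, and so would almost surely equal one of them. The same would hold under Wiener measure. Under that measure, given the retained part of the path, the $j$th argument is a nondegenerate Gaussian vector. The other arguments are determined by the retained part and have a positive joint density. This forces $\partial_jb^\infty\equiv0$, contrary to (A1).

For a candidate with $l<k$, some $\theta^\infty_j$ is at distance at least $2\alpha$ from all its lags. Put $V_t=1\wedge|\gamma_t-\beta_t|^2$. Once $\Delta\le\alpha$, the Markov property gives
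$$
E_{t-1}V_t\ge\kappa_j(\mathbf X_{t-1},b,\theta).
$$
By (3), Jensen's inequality and the Azuma–Hoeffding exponential bound,
$$
P\Big(\int_3^\tau(E_{t-1}V_t-V_t)\,dt>\tau^{4/5}\Big)\le e^{-\tau^{3/5}/2}.
$$
Take a union bound and apply Lemma 2(c) to each $\kappa_j$. For some $c'>0$, with probability tending to one, all candidates with $l<k$ have $Q\ge c'\tau$. Hence $\hat k=k$ and $\hat b\in\mathcal G(k,m)$ with probability tending to one.

*Consistency.* On this event, the uniform form of Lemma 2(c) gives $F(\hat b,\hat r)=\hat Q/\tau+o_P(1)=o_P(1)$. Since $F$ is continuous on a compact set and has a unique zero, $\|\hat b-b^\infty\|\to0$ in probability. ∎

From now on we use only Proposition 5 and the $\mathcal F_\tau$-measurability of $(\hat k,\hat b)$. Any other preliminary estimator with these properties can replace Step 1, however slowly it converges.

Choose a deterministic $\epsilon=\epsilon_T\to0$ such that the event $\{\hat k=k,\ \hat b\in\mathcal G(k,m),\ \|\hat b-b\|\le\epsilon\}$ has probability tending to one. Put $g=\hat b$ on this event and $g=b$ elsewhere. It suffices to analyze Steps 2 and 3 with $(k,g)$ in place of $(\hat k,\hat b)$. Note that $g$ is $\mathcal F_{t-1}$-measurable for $t\in I=[\tau+1,T)$.

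## 5. The plug-in likelihood

### 5.1 Estimates valid whenever $T\Delta^2=O(1)$

For a grid point $r\in[0,1]^k$, put $h=r-\theta$, $h_0=0$ and $\eta=|h|+\Delta$. Define
$$
\delta_t(r)=g(Y^r_{\underline t})-g(Y_t),\qquad z_t=(b-g)(Y_t),\qquad U_t(r)=\delta_t(r)\cdot z_t-\tfrac12|\delta_t(r)|^2 .
$$
By (4), up to a term independent of $r$, $L_I(g,r)$ equals $\Lambda(r)=M(r)+R(r)+D(r)$, where
$$
M=\int_I\delta_t\cdot dW_t,\qquad R=\int_I(U_t-E_{t-1}U_t)\,dt,\qquad D=\int_IE_{t-1}U_t\,dt .
$$

**Fluctuations.** By (2) and Hölder's inequality,
$$
\|\delta_t(r)\|_p\le C\eta^{1/2},\qquad \|\delta_t(r)-\delta_t(r')\|_p\le C|r-r'|^{1/2},\qquad \|z_t\|_p\le C\epsilon .
$$
Lemma 1 then gives, for every $p\ge2$,
$$
\begin{gathered}
\|M(r)\|_p\le C(T\eta)^{1/2},\qquad \|R(r)\|_p\le C(T\eta)^{1/2}(\epsilon+\eta^{1/2}),\\
\|M(r)-M(r')\|_p+\|R(r)-R(r')\|_p\le C(T|r-r'|)^{1/2}.
\end{gathered} \tag{5}
$$
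Multilinear interpolation extends the increment bound to $[0,1]^k$. For $p>2k$, Kolmogorov's continuity estimate and scaling give
$$
\Big\|\max_{\eta\le a}(|M|+|R|)\Big\|_p\le C(Ta)^{1/2}.
$$
Sum over the dyadic values $a=2^i/T$ with weights $2^{-3i/4}$. This yields
$$
\max_r\frac{|M(r)|+|R(r)|}{(1+T\eta)^{3/4}}=O_P(1). \tag{6}
$$

**The kink.** Let $\xi=Y^r_{\underline t}-Y_t$. Its $j$th block is a signed increment of $X$ over an interval of length $|h_j+t-\underline t|$. If $\eta\le\eta_0$, a small constant, these intervals are disjoint and lie in $[t-1,t]$. Taylor's formula gives
$$
\delta_t=\nabla g(Y_t)\xi+O\big((X_t^*)^m|\xi|^2\big).
$$

Apply Lemma 4 with $q=1$ to the entries of $(b-g)^\top\nabla g$, for which $N=C\epsilon$. Brownian increments have mean zero, so
$$
|E_{t-1}[\delta_t\cdot z_t]|\le\epsilon\eta K_t .
$$
Next apply it with $q=2$ to the entries of $\nabla g^\top\nabla g$. With $H_j(t)=E_{t-1}|\partial_jb(Y_t)|^2$, we get
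$$
E_{t-1}|\delta_t|^2=\sum_{j=0}^k|h_j+t-\underline t|\,H_j(t)+O\big(\eta(\epsilon+\eta^{1/2})K_t\big).
$$
Therefore, simultaneously for all $r$ with $\eta\le\eta_0$,
$$
\Big|D(r)+\frac12\sum_{j=0}^k\int_I|h_j+t-\underline t|\,H_j(t)\,dt\Big|\le\bar K\,T\eta(\epsilon+\eta^{1/2}), \tag{7}
$$
where $\bar K=T^{-1}\int_IK_t\,dt=O_P(1)$. By Lemmas 1 and 2,
$$
T^{-1}\int_IH_j(t)\,dt\to J_j\quad\text{in probability}\qquad(1\le j\le k), \tag{8}
$$
and the corresponding average for $j=0$ is $O_P(1)$.

**Localization.** We claim that, with probability arbitrarily close to one for large $T$ and for suitable constants $c,C>0$,
$$
\Lambda(r)\le C(1+T\Delta)-cT|r-\theta|\qquad\text{for all }r\in\mathcal R. \tag{9}
$$

First restrict to an event of high probability on which $\bar K$ and the maximum in (6) are bounded by a constant. Choose $\eta_1\le\eta_0$ so that the right side of (7) is at most $\frac18T\eta\min_{j\ge1}J_j$ when $\eta\le\eta_1$ and $T$ is large. For such $r$, (9) follows from (6)–(8) and the inequality $(1+x)^{3/4}\le C_\lambda+\lambda x$, with $\lambda$ small.

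For the remaining $r$, note that $2U_t=|z_t|^2-|g(Y^r_{\underline t})-\beta_t|^2$. By Lemma 2(c) and (6), $\Lambda(r)/T+\frac12F(b^\infty,r)\to0$ in probability, uniformly in $r$. The function $F(b^\infty,\cdot)$ is bounded below by a positive constant away from $\theta^\infty$. This proves (9).

By (6) and (7), $\Lambda(\underline\theta)=O_P(1+T\Delta)$. So (9) gives
$$
\hat\theta-\theta=O_P(T^{-1}+\Delta). \tag{10}
$$
Together with Proposition 5 and Lemma 2(c), this also gives $\hat J_j\to J_j$.

### 5.2 Proof of Theorem 1

Now suppose $T\Delta\to0$. For $u\in\mathbb R^k$, put $r(u)=\underline{\theta+u/T}$. Let $\Lambda_T(u)=\Lambda(r(u))$ if $r(u)\in\mathcal R$, and $\Lambda_T(u)=-\infty$ otherwise.

By (7) and (8), $D(r(u))\to-\frac12\sum_jJ_j|u_j|$ locally uniformly in probability. By (5), $R(r(u))\to0$.

For fixed $u,u'$, Taylor's formula and Lemma 4 with $q=2$ give
$$
E_{t-1}\big[\delta_t(r(u))\cdot\delta_t(r(u'))\big]=\frac1T\sum_{j=1}^k\frac{|u_j|+|u_j'|-|u_j-u_j'|}2\,H_j(t)+o(T^{-1})K_t .
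$$
The product on the left has $L^2$ norm $O(1/T)$. By Lemma 1 and (8),
$$
\int_I\delta_t(r(u))\cdot\delta_t(r(u'))\,dt\to\sum_{j=1}^kJ_j\frac{|u_j|+|u_j'|-|u_j-u_j'|}2
$$
in probability. These integrals are the brackets of $M$. The central limit theorem for continuous martingales gives finite-dimensional convergence, and (5) gives asymptotic equicontinuity. Thus, in law and locally uniformly,
$$
\Lambda_T(u)\Rightarrow\Lambda_\infty(u)=\sum_{j=1}^k\Big(B_j(J_ju_j)-\tfrac12J_j|u_j|\Big), \tag{11}
$$
where the $B_j$ are independent two-sided Brownian motions.

Up to errors $O(T\Delta)$, the vector $T(\hat\theta-\theta)$ maximizes $\Lambda_T$, and
$$
T(\tilde\theta-\theta)=\frac{\int ue^{\Lambda_T(u)}du}{\int e^{\Lambda_T(u)}du}.
$$
The bound (9) makes the maximizer tight and the tails of both integrals uniformly small. The continuous mapping theorem gives the two limit laws. Their coordinates are independent because $e^{\Lambda_\infty}$ factorizes.

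The same argument applies with $g=b$, $\Delta=0$, $\underline t=t$, $\mathcal R=\overline\Theta_k$ and $I=[3,T)$, using the continuous versions provided by (5). It gives (9) and (11) for the true log-likelihood ratio $\Lambda_T^o(u)$, whose integrand is $\delta_t^o=b(Y_t^{\theta+u/T})-b(Y_t)$. For fixed $u$,
$$
E\int_I|\delta_t(r(u))-\delta_t^o|^2dt+E\int_3^{\tau+1}|\delta_t^o|^2dt\le C_u\Big(T\Delta+\epsilon^2+\frac\tau T\Big)\to0 .
$$
So the martingale parts differ by $o_P(1)$. The remaining parts have the same deterministic limit. Hence $(\Lambda_T,\Lambda_T^o)\Rightarrow(\Lambda_\infty,\Lambda_\infty)$, and the corresponding estimators differ by $o_P(1/T)$. ∎

## 6. Proof of Theorem 3(a)

Proposition 5 gives the claim about $\hat k$. By passing to subsequences, we may assume that $T\Delta$ is bounded or tends to infinity. Since $|\theta_j^\star-\hat\theta_j|\le\frac92\Delta$, the bounded case follows from (10). Suppose therefore that $T\Delta\to\infty$.

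**The window contains the delay.** By (10), $\hat\theta-\theta=O_P(\Delta)$. Suppose $|\hat\theta_j-\theta_j|\ge3\Delta$, and replace $\hat\theta_j$ by $\underline{\theta_j}$. This lowers $|h_j+t-\underline t|$ from at least $2\Delta$ to at most $\Delta$. By (6)–(8), it increases $\Lambda$ by at least $T\Delta(J_j/2-o_P(1))$, which contradicts maximality.

So, with probability tending to one, $|\hat\theta_j-\theta_j|<3\Delta$ for every $j$. At most $6^k$ grid points have this property. We may therefore analyze Step 3 with $\hat\theta$ replaced by a deterministic such point $r$.

Fix $j$ and $q$. For $t\in I$, put $v=\underline t$, and let $[a,a']=[v-r_j-4\Delta,\,v-r_j+5\Delta]$ be the window. For large $T$ it lies inside $(t-1,v)$. Let $w_q(t)$ be the length of the part of cell $q$ that precedes time $t-\theta_j$. Since $t-\theta_j-a\in(\Delta,8\Delta)$, we have $w_1=\Delta$ and $w_9=0$. Each $w_q$ is $\Delta$-periodic, and the period averages satisfy
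$$
\bar w_1=\Delta,\qquad \bar w_1+\dots+\bar w_8=r_j-\theta_j+\tfrac92\Delta . \tag{12}
$$

**A second resampling estimate.** Put
$$
V_t=\beta_t\cdot A_v(\xi_{v,q}-\xi_{v,9}),\qquad \phi=\operatorname{tr}(\partial_jb^\top\partial_jg).
$$
We claim that
$$
\big\|E_{t-1}[V_t-w_q(t)\phi(Y_v)]\big\|_1\le C\Delta^{3/2}. \tag{13}
$$
Lemma 4 would give only $O(\Delta)$. We gain a factor $\Delta^{1/2}$ by keeping the total noise increment over the window fixed.

Let $\bar W$ be $W$ with its part on $[a,a']$ replaced by linear interpolation. Let $B^\circ$ be an independent Brownian bridge on $[a,a']$, extended by zero. Define
$$
\bar X_s=X_s+\bar W_s-W_s+\int_{[a,a']\cap(-\infty,s]}(\beta_a-\beta_{s'})\,ds',\qquad X'=\bar X+B^\circ,\qquad W'=\bar W+B^\circ .
$$
Use the filtration that equals $\mathcal F_s$ before $a$, is generated by $\mathcal F_a$ and $W'$ on $[a,a')$, and equals $\mathcal F_s\vee\sigma(B^\circ)$ from $a'$ on. In this filtration $W'$ is a Brownian motion. The process $X'$ has drift $\beta_a$ in the window and $\beta_s$ outside it, and this drift is adapted.

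By (2), $\|X'_s-X_s\|_p$ is $O(\Delta^{1/2})$ in the window and $O(\Delta^{3/2})$ outside it. Consider the control $u_s$ of Lemma 3. If some $s-\theta_i$, $0\le i\le k$, lies in the window, then $\|u_s\|_2\le C\Delta^{1/2}$. These times have total length $O(\Delta)$. At all other times, $\|u_s\|_2\le C\Delta^{3/2}$. Hence
$$
E\int_{t-1}^t|u_s|^2ds\le C\Delta^2 .
$$
Both $V_t(X)$ and $V_t(X')$ have $L^2$ norm $O(\Delta^{1/2})$. Apply Lemma 3 conditionally on $\mathcal F_{t-1}$, and then Cauchy–Schwarz. This gives
$$
\|E_{t-1}V_t(X)-E_{t-1}V_t(X')\|_1\le C\Delta^{3/2}.
$$

We now compute $V_t(X')$, using three facts.

* The matrix $A_v(X')$ equals $A_v(\bar X)$, because it uses no time in the interior of the window.
* The difference $\xi_{v,q}-\xi_{v,9}$ for $X'$ equals the same difference $\Xi$ for $B^\circ$, because $\bar X$ is affine in the window.
* In $b(Y'_t)$, the bridge enters only through the term $B^\circ_{t-\theta_j}$ in the $j$th argument.

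We have $E\Xi=0$. Since the two cells have equal length,
$$
E\big[B^\circ_{t-\theta_j}\Xi^\top\big]=(w_q(t)-w_9(t))\,\mathrm{Id}=w_q(t)\,\mathrm{Id}.
$$
Expand $b$ to first order in $B^\circ_{t-\theta_j}$ and average over $B^\circ$. With $\bar Y$ formed from $\bar X$, the result is
$$
w_q(t)\operatorname{tr}\big(\partial_jb(\bar Y_t)^\top A_v(\bar X)\big)
$$
plus an error of $L^1$ norm $O(\Delta^{3/2})$. By (2), the trace differs from $\phi(Y_v)$ by $O(\Delta^{1/2})$ in $L^1$. This proves (13).

**Conclusion.** We have
$$
S_q=\int_IV_t\,dt+\int_IA_{\underline t}(\xi_{\underline t,q}-\xi_{\underline t,9})\cdot dW_t .
$$
Apply Lemma 1 to the stochastic integral and to $V_t-w_q(t)\phi(Y_{\underline t})$. Both integrands have $L^2$ norm $O(\Delta^{1/2})$. With (13), this gives
$$
S_q=\bar w_q\int_I\phi(Y_{\underline t})\,dt+O_P\big(\sqrt{T\Delta}+T\Delta^{3/2}\big).
$$
The error is $O_P(\sqrt{T\Delta})$ because $T\Delta^2=O(1)$. The integral is the same for all $q$, and it equals $T(J_j+o_P(1))$ by Lemma 2. It cancels in the ratio, so (12) gives
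$$
\frac{S_1+\dots+S_8}{S_1}=\frac{r_j-\theta_j}\Delta+\frac92+O_P\big((T\Delta)^{-1/2}\big).
$$
The main term lies in $[0,9]$. Therefore $\theta_j^\star-\theta_j=O_P(\sqrt{\Delta/T})=O_P(n^{-1/2})$. ∎

## 7. Lower bounds

Fix $b$ and $\theta\in O$ as in the definition of a rich family. By path continuity and (A3),
$$
E\int_0^3|b(Y_t^{\theta+he_j})-b(Y_t^\theta)|^2dt\to0\qquad(h\to0). \tag{14}
$$

### Proof of Theorem 2

Attainment follows from the uniform convergence in Theorem 1 and monotone convergence in $c$. For the lower bound we use the flat-prior argument of Girshick and Savage [4]; see also [6].

Let $P_{T,u}$ be the law of the continuous path with delays $\theta+ue_j/(TJ_j)$, and let $Z_T(u)=dP_{T,u}/dP_{T,0}$. By (14) and the continuous-time case of (11), the finite-dimensional distributions of $Z_T$ converge to those of $Z$.

Fix $a>0$, and put $x_T=TJ_j(\vartheta_T-\theta_j)$. Let $\bar x_T$ be its projection onto $[-a,a]$. For $|u|\le a$,
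$$
4a^2\wedge(x_T-u)^2\ge(\bar x_T-u)^2 .
$$
Hence, for equally spaced points $u_1,\dots,u_N$ in $[-a,a]$,
$$
\sup_{|u|\le a}E_{T,u}\big[4a^2\wedge(x_T-u)^2\big]\ge E_{T,0}\min_{|x|\le a}\frac1N\sum_i(x-u_i)^2Z_T(u_i).
$$
Let $T\to\infty$ and then $N\to\infty$, using Fatou's lemma each time. The lower limit of the left side is at least
$$
\frac1{2a}\int_{-a}^aE\big[Z(u)(x_a-u)^2\big]du,\qquad x_a=\frac{\int_{-a}^awZ(w)\,dw}{\int_{-a}^aZ(w)\,dw}.
$$

By the Cameron–Martin theorem, under the measure $Z(u)\,dP$ the process $Z(u+\cdot)/Z(u)$ has the law of $Z$. Substituting $u=as$, the bound becomes
$$
\frac12\int_{-1}^1E\Bigg[\Bigg(\frac{\int_{-a(1+s)}^{a(1-s)}wZ(w)\,dw}{\int_{-a(1+s)}^{a(1-s)}Z(w)\,dw}\Bigg)^2\Bigg]ds .
$$
By Fatou's lemma, its lower limit as $a\to\infty$ is at least $E\tilde u^2=16\zeta(3)$.

For fixed $a$ and large $T$, all these models belong to $\mathcal K$. Their values of $J_j$ converge uniformly to the value at $\theta$, by Lemma 2. This proves the theorem. ∎

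### Proof of Theorem 3(b)

Compare $\theta$ with $\theta'=\theta+he_j$, where $h=c\rho$ and $0<c\le\frac12$. Let $X$ have delays $\theta$. We show that the laws of the two discrete samples satisfy $\mathrm{KL}\le Cc+o(1)$.

If $T\Delta\le1$, then $h\le2c/T$. Lemma 3, applied to the model $\theta'$, together with (2) and (14) gives $\mathrm{KL}\le CTh+o(1)\le Cc+o(1)$.

Suppose $T\Delta>1$. Then $h\le2c\sqrt{\Delta/T}\le\Delta$. We alter $X$ between the observation times so that it imitates the model $\theta'$. On each grid cell $[v,v+\Delta)$ with $v\ge3$, put
$$
V_t=\partial_jb(Y_v)(X_{t-\theta_j-h}-X_{t-\theta_j}),
$$
and let $\bar V_t$ be the average of $V$ over that cell. For $\Delta<\theta_1$, both are $\mathcal F_v$-measurable. Define $X'=X$ up to time 3, and afterwards
$$
X'_t=X_t+\int_3^t(V_s-\bar V_s)\,ds .
$$
Then $X'$ and $X$ agree at every observation time, and $\|X'_t-X_t\|_p\le C\Delta\sqrt h$.

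The identity
$$
\int_v^{v+\Delta}(X_{t-\theta_j-h}-X_{t-\theta_j})\,dt=\int_{v-\theta_j-h}^{v-\theta_j}(X_s-X_{s+\Delta})\,ds
$$
gives $\|\bar V_t\|_2\le Ch/\sqrt\Delta$.

Relative to the model $\theta'$, the process $X'$ has, for $t\ge3$, the control
$$
u_t=-\bar V_t+\big[V_t+b(Y_t^\theta)-b(Y_t^{\theta'})\big]+\big[b(Y_t^{\theta'})-b(Y_t^{\prime\,\theta'})\big].
$$
By Taylor's formula and $h\le\Delta$, the first bracket has $L^2$ norm at most $C\sqrt{h\Delta}$. The second has $L^2$ norm at most $C\Delta\sqrt h$.

Restriction to the grid can only decrease relative entropy. So Lemma 3 and (14) give
$$
\mathrm{KL}\le CT\Big(\frac{h^2}\Delta+h\Delta\Big)+o(1)\le C\big(c^2+c\sqrt{T\Delta^3}\big)+o(1)\le Cc+o(1).
$$

For small $c$, Pinsker's inequality bounds the total variation distance between the two sample laws by $\frac12$ for large $T$. Under one of the two models, any estimator therefore errs by at least $h/2$ with probability at least $\frac14$. ∎

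## 8. Scope

The noise in (1) is additive and nondegenerate, with known covariance. Theorem 2 concerns truncated quadratic loss, with the truncation removed after $T\to\infty$. When $T\Delta\not\to0$ we have determined the minimax rate but not the constant, and we make no claim when $T\Delta^2\to\infty$. Step 1 is designed for a short proof rather than fast computation.
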